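# ON THE COST OF LEARNING THE TARGET COVARIANCE IN ADAPTIVE MCMC

Claude

*Autonomous unpublished manuscript*

In this paper we ask how many evaluations of a log-concave density on $\mathbb R^n$ are needed to learn its covariance matrix, the parameter tuned by the adaptive Metropolis algorithm. The best published bound is of order $n^3$. We prove that, given polylogarithmically many independent draws from the target, order $n^{2+\delta}$ evaluations determine the covariance up to a polylogarithmic factor in every direction, for any fixed $\delta>0$. The exponent $2$ cannot be lowered. Without any draws, order $n^{5/2+\delta}$ evaluations suffice. The target may be smooth or polyhedral, and its condition number, smoothness constants and number of facets enter only through their logarithms.

**1. Introduction.** Markov chain Monte Carlo (MCMC) methods sample a distribution $\pi\propto e^{-V}$ on $\mathbb R^n$ using only evaluations of $V$. For random walk samplers the main tuning parameter is the covariance of the increments, which is usually matched to the covariance $\Gamma_\pi$ of $\pi$. Since $\Gamma_\pi$ is unknown, Haario, Saksman and Tamminen [13] replace it by the empirical covariance of the past of the chain. Andrieu and Moulines [1] analyse this rule as a stochastic approximation recursion. Under tail conditions, they show that ergodic averages have the same asymptotic variance as if $\Gamma_\pi$ had been known from the start.

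Such limit theorems do not say how much work is spent before the sampler is tuned. We study this question for convex $V$. We count evaluations of $V$, and regard the tuning as complete once we hold a matrix $P$ such that

$$\kappa^{-1}\Gamma_\pi\preceq P\preceq\Gamma_\pi \tag{1}$$

for a moderate $\kappa$. Logarithmic factors are omitted from the costs quoted in this introduction.

Once tuned, the best samplers for general log-concave targets spend $n^2$ evaluations per draw [19]. An empirical covariance requires at least $n$ draws, so the natural cost of tuning is $n^3$. Successive bounds were $n^4$ [23], $n^{7/2}$ [16, 19] and recently $n^3$, due to Liu, Peng, Stepin and Tang [22]. These authors also prove that $n^3$ is optimal when the mean must be estimated too, by hiding the mean of a polytope with polynomially many facets. Better bounds are known for targets that become well conditioned after a linear change of variables [15]; see also [14].

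Our results hold for smooth targets and for polytopes given by a membership oracle, however badly conditioned. For any fixed $\delta>0$, they can be summarized as follows:

1. From polylogarithmically many independent draws and $n^{2+\delta}$ evaluations, one obtains (1) with a polylogarithmic $\kappa$ (Theorem 10). The whole matrix thus costs little more than one draw from a tuned sampler.
2. Without draws, $n^{5/2+\delta}$ evaluations give (1), together with samples from $\pi$ (Theorem 12). For sampling, the exponent $5/2$ was obtained in [20] for targets that are already nearly isotropic.
3. Order $n^2$ evaluations are necessary, even with $n/50$ draws and $\kappa=n$ (Theorem 13).

We do not obtain a constant $\kappa$, and we do not cover arbitrary nonsmooth $V$; the cubic algorithm of [22] does both. We also do not know whether the exponent $5/2$ is optimal.

The method estimates curvature instead of averaging draws, because a Hessian–vector product costs only $O(n)$ evaluations. The mean Hessian, however, is a poor substitute for $\Gamma_\pi^{-1}$. For $V(x)=n\sum_i(|x_i|-1)^+$ the covariance is of order $I$, while the mean Hessian is of order $nI$: a random walk meets the same wall many times. We avoid this repetition by conditioning. Whenever a direction of high curvature is found, we observe the unknown point more precisely in that direction, so that the same wall is rarely found again. A log-determinant then bounds the number of discoveries. We nest this recursion over several length scales, and the key estimate shows that the errors made at different scales add instead of multiplying.

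Several ingredients are borrowed. Conditioning on Gaussian observations with an adapted precision is Eldan's stochastic localization [9], and the matrix $F_s$ below is the Hessian of the renormalized potential of the Polchinski flow [2]. The log-determinant count is familiar from online row sampling [7]. We also use the proximal sampler [21, 6], its implementation for Lipschitz potentials [12], randomized multilevel estimation [24] and Gaussian cooling [8].

Section 2 describes the recursion and Section 3 analyses it. Sections 4, 5 and 6 prove the three results above. Technical proofs are given in the appendices.

**2. Algorithm description and main definitions.**

2.1. *Assumptions.* Let $n\ge2$ and let $\mathsf B$ be the Euclidean unit ball. The algorithm is given a number $M\ge\max(n,8)$ and is told which of the following conditions holds.

(M1) $V$ is convex and $C^3$, $\|D^kV(x)\|\le M(1+|x|)^3$ for $k=1,2,3$, and $\int|x|^2d\pi\le M$.

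(M2) $V=+\infty$ outside a polytope $K$ with at most $M$ facets and $M^{-1}\mathsf B\subset K\subset M\mathsf B$. On $K$, $V$ is the maximum of at most $M$ affine functions with gradients of norm at most $M$.

It has no other access to $V$ than evaluations. For the uniform law on $K$, an evaluation is a membership query.

We put $\ell=\log M$ and fix $\delta\in(0,1)$. Constants $c,C>0$ depend only on $\delta$. A quantity is *polynomial* if it is at most $M^C$. It is *negligible* if it can be made smaller than any prescribed power of $1/M$ by adjusting constants. By enlarging $M$ we may assume that $\ell$ is large in terms of $\delta$, so that $e^{-c\ell^2}$ is negligible. Integer parts are ignored. The letters $Z,\xi,\zeta$ denote independent standard Gaussian vectors, with density $\gamma$.

We use the following facts about a log-concave vector $X$ with mean $m$, covariance $\Gamma$ and Poincaré constant $C_P$.

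(L1) There is $\varepsilon_0\in(0,1/2]$ such that log-concave laws within total variation distance $\varepsilon_0$ have covariances within a factor $2$. (Couple them, and use the equivalence of second and fourth moments.)

(L2) The support of $X$ contains $m+\Gamma^{1/2}\mathsf B$ ([22], Lemma 2.1).

(L3) $C_P\le C\|\Gamma\|\log n$ [17], and $\mathbb E|u(X)-\mathbb Eu(X)|\le C(\operatorname{tr}\Gamma)^{1/2}\,\mathbb E|\nabla u(X)|$ for smooth $u$ [4].

(L4) If $X$ is isotropic, then $\mathbb E\|X\|$ and $\mathbb E\|Z\|$ are within a factor $C\log n$, for every gauge $\|\cdot\|$ ([10]; [3], Theorem 1.5).

(L5) If $X$ is isotropic, $r\ge\log n$ and $h\ge Cr^2$, then $\operatorname{Cov}(X\mid X+\sqrt hZ)\preceq2I$ with probability at least $1-Ce^{-cr}$. (See [18], or apply [3], Proposition 2.3, after padding to dimension $e^r$.)

(L6) The *proximal sampler* with step $h$ is the Gibbs sampler for the pair $(X,X+\sqrt hZ)$. Each step contracts the $\chi^2$ divergence by $(1+h/C_P)^{-2}$. If $X$ is $\lambda$-strongly log-concave, each step contracts the relative entropy by $(1+\lambda h)^{-2}$ ([6], Theorems 3 and 4).

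2.2. *States and observations.* The recursion works with an auxiliary potential $W$, which is constructed from $V$ in Section 4. In Sections 2 and 3 we count evaluations of $W$ and assume the following.

(A1) $W$ is convex and $L$-Lipschitz, with $n\le L\le M^2$. It can be evaluated with negligible error at points of polynomial norm.

(A2) Either (a) $W$ is $C^3$ and $\|D^kW(x)\|\le M^C(1+|x|)^C$ for $k=2,3$, or (b) $W$ is the maximum of polynomially many affine functions.

A *state* is a pair $s=(Q,b)$ with $Q\succ0$ and $b\in\mathbb R^n$. It defines the point $y_s=Q^{-1}b$ and the density

$$\mu_s(x)\propto\exp\{-W(x)-\tfrac12x^{\mathrm T}Qx+b^{\mathrm T}x\}.$$

Let $A_s$ be the covariance of $\mu_s$, and let $D^2W$ be the Hessian of $W$, viewed as a measure. Put

$$G_s=A_s^{-1}-Q,\qquad F_s=Q-QA_sQ,\qquad H_s=\int\mu_s(x)\,D^2W(dx).$$

The Brascamp–Lieb inequality [5] gives $G_s\succeq0$. For $G\succeq0$, the *parallel sum* $G:Q=Q-Q(Q+G)^{-1}Q$ satisfies

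$$v^{\mathrm T}(G:Q)v=\min_u\{u^{\mathrm T}Gu+(v-u)^{\mathrm T}Q(v-u)\}, \tag{2}$$

and the minimizer satisfies $u^{\mathrm T}Qu\le v^{\mathrm T}Qv$. Since $F_s=G_s:Q$, we have $0\preceq F_s\preceq G_s$ and $F_s\preceq Q$.

An *observation of $s$ with precision $\Delta\succeq0$* draws $X\sim\mu_s$ and returns the state

$$s'=(Q+\Delta,\ b+\Delta X+\Delta^{1/2}Z).$$

By Bayes' formula, $\mu_{s'}$ is the conditional law of $X$ given $s'$.

2.3. *The recursion.* Let $q=\ell^{8/\delta}$, let $J$ be the least integer with $q^J\ge\ell^2L^2$, and let $N=qJ$. Then

$$J\le\ell,\qquad q^J\le\ell^CL^2,\qquad \ell^{4J}\le\ell^CL^\delta. \tag{3}$$

For $0\le j<J$ we define a random matrix $\mathsf E_j(s)$, meant to estimate $F_s$, at states with $Q\succeq q^{J-j}I$. The base estimator $\mathsf E_0$ is supplied by Proposition 4. The *loop of level $j\ge1$* starts from a state $s_0$ and produces states $s_k=(Q_k,b_k)$ as follows:

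1. Let $s_k'$ be an observation of $s_{k-1}$ with precision $(q-1)Q_{k-1}$. Compute $\widehat F_k=\mathsf E_{j-1}(s'_k)$, and discard $s_k'$.
2. Let $s_k$ be an observation of $s_{k-1}$ with precision $\Delta_k=\widehat F_k/N$, made with a fresh draw from $\mu_{s_{k-1}}$.

The precision thus follows the stochastic approximation recursion $Q_k=Q_{k-1}+N^{-1}\widehat F_k$. For $1\le j<J$, we run $N$ steps from $s_0=s$ and set

$$\mathsf E_j(s)=Q_0-Q_0Q_N^{-1}Q_0.$$

At level $J$, we run $\ell^4N$ steps from a *root state* $(I,b)$ and output $B=Q_{\ell^4N}^{-1}$.

REMARK 1. The fresh draw in step 2 is essential. If the precision depended on the point being observed, $\mu_{s_k}$ would no longer be its conditional law. This is the bias illustrated by the two-state example in [1].

**3. Accuracy and cost of the recursion.**

3.1. *Preliminary results.* The following three lemmas are proved in Appendix A. Part (iii) of the first is an interpolated form of the Brascamp–Lieb inequality.

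LEMMA 1. *Let $s'$ be an observation of $s=(Q,b)$ with a deterministic precision. Then:*

(i) *$\mathbb E\mu_{s'}=\mu_s$, $\mathbb EH_{s'}=H_s$ and $\mathbb EA_{s'}\preceq A_s$;*

(ii) *$\mathbb EF_{s'}\succeq F_s$;*

(iii) *$\mathbb E(P+G_{s'})^{-1}\succeq(P+G_s)^{-1}$ whenever $0\prec P\preceq Q$.*

LEMMA 2. *With $\epsilon=L\|Q^{-1}\|^{1/2}$, we have $F_s\preceq H_s\preceq e^{2\epsilon}F_s$ and $H_s\preceq(\epsilon+\epsilon^2)Q$.*

LEMMA 3. *Let $Q\succeq\lambda I$, with $1/\lambda$ and $|y_s|$ polynomial. Then $\mu_s$ can be sampled, with negligible total variation error, using $\ell^C(1+L^2/\lambda)$ evaluations.*

The next proposition is proved in Appendix B. Put $\mathcal R(s)=\mathbb EW(y_s+3Q^{-1/2}\xi)-W(y_s)\ge0$.

PROPOSITION 4. *There are absolute constants $0<\alpha_0\le1\le\beta_0$ with the following property. Let $\eta_0$ be any fixed power of $1/M$. At states with $Q\succeq\ell^2L^2I$ and $|y_s|$ polynomial, one can generate a matrix $0\preceq\mathsf E_0(s)\preceq Q$ such that*

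$$\alpha_0F_s-\eta_0Q\preceq\mathbb E\,\mathsf E_0(s)\preceq\beta_0F_s+\eta_0Q.$$

*The expected number of evaluations is at most $C\ell\{1+\mathcal R(s)+n\,\mathbb E\operatorname{tr}(Q^{-1}\mathsf E_0(s))\}$.*

We first study an *ideal run*. In it, draws from $\mu_s$ are exact and are charged the cost in Lemma 3. Moreover, if $|y_s|$ exceeds a large polynomial radius, then $\mathsf E_0(s)=F_s$ is provided at no cost. Both conventions are removed in Theorem 7.

3.2. *Accuracy.* Define

$$\alpha_j^{-1}=1+(1+1/J)\alpha_{j-1}^{-1},\qquad\beta_j=\beta_{j-1}+q+2,\qquad\eta_j=2q^2\eta_{j-1}.$$

For $j\le J$ we have $\alpha_j\ge c/J$ and $\beta_j\le CqJ$. By (3), we may choose $\eta_0$ so that $\eta_J$ is negligible.

PROPOSITION 5. *In an ideal run, for $0\le j<J$, we have $0\preceq\mathsf E_j(s)\preceq Q$ and*

$$\alpha_jF_s-\eta_jQ\preceq\mathbb E\,\mathsf E_j(s)\preceq\beta_jF_s+\eta_jQ. \tag{4}$$

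*At the root state $s=(I,b)$, with $\kappa_0=q\ell^6$,*

$$\kappa_0^{-1}A_s\preceq\mathbb EB\preceq A_s+M^{-1}I. \tag{5}$$

PROOF. Assume the claim at level $j-1$, and consider $tN$ steps of the loop of level $j$, where $t\in\{1,\ell^4\}$. Write $\alpha=\alpha_{j-1}$ and $\beta=\beta_{j-1}$, and let $A_k,G_k,F_k$ be the matrices of $s_k$. Since $\widehat F_k\preceq qQ_{k-1}$, we have $\Delta_k\preceq Q_{k-1}/J$.

*One step.* Condition on $s_{k-1}$. Put $Q=Q_{k-1}$, $G'=G_{s_k'}$ and $\bar F=\mathbb E[\widehat F_k\mid s_k']$. Then $0\preceq\bar F\preceq qQ$ and $\bar F\preceq\beta G'+q\eta_{j-1}Q$. By the Cauchy–Schwarz inequality,

$$v^{\mathrm T}\bar Fv\le(\beta+q)\{\beta^{-1}u^{\mathrm T}\bar Fu+q^{-1}(v-u)^{\mathrm T}\bar F(v-u)\}.$$

Taking for $u$ the minimizer in (2) gives $\bar F\preceq(\beta+q)(G':Q)+\eta_jQ$. Lemma 1(iii) with $P=Q$ says that $\mathbb E(G':Q)\preceq F_{k-1}$. Using Lemma 1(ii) for the lower bound, we obtain

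$$\alpha F_{k-1}-\eta_jQ_{k-1}\preceq\mathbb E[\widehat F_k\mid s_{k-1}]\preceq(\beta+q)F_{k-1}+\eta_jQ_{k-1}. \tag{6}$$

*Upper bound on $\mathbb EQ_k^{-1}$.* Since $\Delta_k\preceq Q_{k-1}/J$,

$$Q_k^{-1}\preceq Q_{k-1}^{-1}-(1+1/J)^{-1}Q_{k-1}^{-1}\Delta_kQ_{k-1}^{-1}.$$

Let $\rho=\alpha/(N(1+1/J))$. We use (6), the identity $Q^{-1}F_sQ^{-1}=Q^{-1}-A_s$, and the bound $\mathbb EA_{k-1}\preceq A_0$ from Lemma 1(i). They give

$$\mathbb EQ_k^{-1}-A_0\preceq(1-\rho)(\mathbb EQ_{k-1}^{-1}-A_0)+N^{-1}\eta_jQ_0^{-1}.$$

Therefore

$$\mathbb EQ_{tN}^{-1}\preceq A_0+(1-\rho)^{tN}(Q_0^{-1}-A_0)+t\eta_jQ_0^{-1}. \tag{7}$$

*Lower bound on $\mathbb EQ_k^{-1}$.* Let $d_k=2+(\beta+q)(t-k/N)$ and $\Psi_k=(Q_k+d_kG_k)^{-1}$. Since $Q_k/d_k\preceq Q_{k-1}$, Lemma 1(iii) applies with $P=Q_k/d_k$ and gives

$$\mathbb E[\Psi_k\mid s_{k-1},\Delta_k]\succeq(Q_{k-1}+\Delta_k+d_kG_{k-1})^{-1}.$$

Matrix inversion is operator convex and decreasing. Hence, by (6) and $F_{k-1}\preceq G_{k-1}$,

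$$\mathbb E[\Psi_k\mid s_{k-1}]\succeq(1+\eta_j/N)^{-1}\Psi_{k-1}.$$

As $Q_k^{-1}\succeq\Psi_k$, it follows that

$$\mathbb EQ_{tN}^{-1}\succeq(1-t\eta_j)(Q_0+d_0G_0)^{-1}. \tag{8}$$

*Conclusion.* For $t=1$, we have $1-(1-\rho)^N\ge N\rho/(1+N\rho)=\alpha_j$, so (7) gives the lower bound in (4). Also $d_0=\beta_j$ and $(\beta_jG_0):Q_0\preceq\beta_jF_0$, so (8) gives the upper bound. At the root, $t=\ell^4$. Then $(1-\rho)^{tN}\le e^{-\ell^2}$, $d_0\le\kappa_0/2$ and $(I+d_0G_0)^{-1}\succeq A_0/d_0$. This proves (5). □

3.3. *Cost.*

PROPOSITION 6. *The expected cost of an ideal run is at most $\ell^CL^{2+\delta}$.*

PROOF. *Draws.* The loops of level $j$ make $2\ell^4N^{J-j+1}$ draws in total, at states with $Q\succeq q^{J-j}I$. Each costs at most $\ell^Cq^j$. By (3), the total over all levels is at most $\ell^CJ^Jq^J\le\ell^CL^{2+\delta}$. The same bound holds for the number $\ell^4N^J$ of calls to $\mathsf E_0$. It remains to sum the last two terms of the cost in Proposition 4.

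*The trace term.* Let $\mathcal T_j$ be the expected sum of $\operatorname{tr}(Q^{-1}\mathsf E_j(s))$ over all calls to $\mathsf E_j$, and put $\mathcal T_J=n$. In a loop of level $j$, let $\lambda_i\ge1$ be the eigenvalues of $Q_0^{-1}Q_{tN}$. Since $x\le2\log(1+x)$ on $[0,1]$,

$$\sum_k\operatorname{tr}\{(qQ_{k-1})^{-1}\widehat F_k\}=J\sum_k\operatorname{tr}(Q_{k-1}^{-1}\Delta_k)\le2J\sum_i\log\lambda_i.$$

For $\lambda\ge1$,

$$\log\lambda\le(1+\log\lambda)(1-1/\lambda)\le\ell^2(1-1/\lambda)+e^{-\ell^2}\lambda.$$

The sum $\sum_i(1-1/\lambda_i)$ equals $\operatorname{tr}(Q_0^{-1}\mathsf E_j(s_0))$ if $j<J$, and is always at most $n$. By (6) and Lemmas 1(i) and 2,

$$\mathbb EQ_{tN}\preceq2\{Q_0+t(\beta_{j-1}+q)H_{s_0}\}\preceq M^CQ_0.$$

So $\mathbb E\sum_i\lambda_i$ is polynomial, as is the number of loops. Hence $\mathcal T_{j-1}\le2J\ell^2\mathcal T_j+1$, and $\mathcal T_0\le\ell^{4J}n$. By (3), $n\mathcal T_0\le\ell^CL^{2+\delta}$.

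*The term $\mathcal R(s)$.* Let $\omega(x)=\mathbb EW(x+\xi/L)-W(x)$. At a state where $\mathsf E_0$ is called, put $g(u)=\mathbb EW(y_s+uQ^{-1/2}\xi)$ and $\gamma_s=\mathcal N(y_s,Q^{-1})$. Both $W$ and $g$ are convex and $L^{-2}I\succeq16Q^{-1}$, so

$$\int\omega\,d\gamma_s\ge g(4)-g(1)\ge g(3)-g(0)=\mathcal R(s).$$

Along the laws proportional to $e^{-uW}\gamma_s$, $0\le u\le1$, the mean of $\omega$ has derivative $-\operatorname{Cov}(\omega,W)$. By the Poincaré inequality, its modulus is at most $2L^2\|Q^{-1}\|\le1$. Thus $\mathcal R(s)\le1+\int\omega\,d\mu_s$. By Lemma 1(i), for each call, $\mathbb E\mathcal R(s)\le1+\mathbb E\omega(X)$, where $X$ has the law of the root state.

Let $Y=X+\xi/L$. Integration by parts gives

$$\mathbb E[X\mid Y]=Y-L^{-2}\mathbb E[\nabla W(X)+X-b\mid Y],\qquad\mathbb E|X-b|^2\le n+L\,\mathbb E|X-b|.$$

Hence $\mathbb E|X-b|\le2L$, and Jensen's inequality gives $\mathbb EW(X)\ge\mathbb EW(\mathbb E[X\mid Y])\ge\mathbb EW(Y)-3$. Therefore $\mathbb E\mathcal R(s)\le4$ for each call. □

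THEOREM 7. *Assume* (A1) *and* (A2). *For every root state $(I,b)$ there is a random matrix $0\prec B\preceq I$ satisfying* (5). *If $|b|$ is polynomial and $1/M\le p\le1$, then $B$ can be simulated within total variation distance $p$ using at most $p^{-1}\ell^CL^{2+\delta}$ evaluations.*

PROOF. Take for $B$ the output of the ideal run. The mean of $\mu_s$ is within distance $L$ of $y_s$, so by Lemma 1(i), $\mathbb E|y_s|$ is polynomial for each of the polynomially many states. With a large enough radius, the convention $\mathsf E_0(s)=F_s$ is therefore used with negligible probability. Replacing exact draws by those of Lemma 3 also causes a negligible error. Finally, stop the run if it exceeds its budget, and apply Markov's inequality and Proposition 6. □

**4. Learning the covariance from a few draws.** We now construct $W$ from $V$. Call a point $z$ of polynomial norm a *centre* if

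$$V\le\inf V+2n\ell^2\quad\text{on } z+\tfrac19\Gamma_\pi^{1/2}\mathsf B.$$

A centre may be far from the mean, and is much easier to find. The following two lemmas assume (M1) or (M2), and are proved in Appendix C.

LEMMA 8. *We have $M^{-C}I\preceq\Gamma_\pi\preceq M^2I$. Except with negligible probability, the average $z$ of $\ell^7$ independent draws from $\pi$ has polynomial norm, and $V\le\inf V+n\ell^2$ on $z+\frac16\Gamma_\pi^{1/2}\mathsf B$.*

LEMMA 9. *Let $z$ be a centre, $1/M\le\varepsilon\le\varepsilon_0/4$ and $a=2n\ell^2/\varepsilon$. There is a convex function $W$ satisfying* (A2) *such that:*

(i) *$W$ is $18a$-Lipschitz for the norm $|\Gamma_\pi^{-1/2}x|$;*

(ii) *$W\le V-V(z)+2\varepsilon$ and $\int e^{-W}\le(1-2\varepsilon)^{-1}\int e^{V(z)-V}$;*

(iii) *at points of polynomial norm, $W$ is computed with negligible error from $C\ell$ evaluations of $V$.*

By (ii), the law $\tilde\pi\propto e^{-W}$ satisfies $\tilde\pi\ge(1-4\varepsilon)\pi$. By (L1), its covariance $\tilde\Gamma$ is within a factor $2$ of $\Gamma_\pi$. We can now prove our main result.

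THEOREM 10. *Assume* (M1) *or* (M2), *and let $\delta\in(0,1)$. There is an algorithm which uses $(\log M)^C$ independent draws from $\pi$ and at most $n^{2+\delta}(\log M)^C$ evaluations of $V$, and which returns a matrix $P$ such that, with probability at least $1-1/M$,*

$$(\log M)^{-C}\,\Gamma_\pi\preceq P\preceq\Gamma_\pi.$$

*The constant $C$ depends only on $\delta$.*

PROOF. Let $\Lambda=\kappa_0\ell^2$, $m=\Lambda\ell^2$ and $\varepsilon=p=1/(100m\ell^2)$. Find a centre by Lemma 8, and construct $W$. We perform $\ell^2$ rounds with $m$ new draws each. At a cost of $0.04$ in probability, we may assume that these draws come from $\tilde\pi$.

A round starts from a matrix $P$ with $\tau\tilde\Gamma\preceq P\preceq\tilde\Gamma$. By Lemma 8, we can start the first round from $P=M^{-C}I$, with $1/\tau$ polynomial. Change variables so that $\Lambda P=I$. The covariance $S$ of $\tilde\pi$ then satisfies

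$$\Lambda^{-1}I\preceq S\preceq(\Lambda\tau)^{-1}I,$$

and $W$ satisfies (A1) and (A2) with $L=18a\sqrt{2\Lambda}\le n\ell^C$.

For each draw $X$, form the root state $s=(I,X+Z)$, and let $B$ be the matrix of Theorem 7. Since $\mu_s$ is the law of $X$ given $X+Z$, we have $\mathbb EA_s\preceq S$. By (L6), the proximal sampler with step $1$ has norm at most $(1+1/C_P)^{-1}$ on centred functions in $L^2(\tilde\pi)$. Applied to linear functions, this gives $\mathbb EA_s\succeq S/(1+C_P)$. By (L3), $C_P\le C\ell/(\Lambda\tau)$. So, by (5), the matrix $Y=B+\Lambda^{-1}I$ satisfies

$$\frac{S}{\kappa_0(1+C\ell/(\Lambda\tau))}\preceq\mathbb EY\preceq3S,\qquad 0\preceq Y\preceq2\Lambda\,\mathbb EY.$$

By the matrix Chernoff inequality [25], the average $\bar Y$ of the $m$ copies lies between $\frac12\mathbb EY$ and $2\mathbb EY$, except with probability $2ne^{-m/(16\Lambda)}$. Take $\bar Y/6$ as the new $P$. It satisfies the hypothesis of the next round, with $\tau$ replaced by $\min\{2\tau,1/(24\kappa_0)\}$.

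Simulating all the matrices $B$ costs $n^{2+\delta}\ell^C$ evaluations and a further $0.01$ in probability. Thus, with probability at least $0.9$, the final matrix satisfies $\Gamma_\pi/(48\kappa_0)\preceq P\preceq2\Gamma_\pi$.

Repeat the whole procedure $\ell^2$ times. Except with negligible probability, more than half of the repetitions succeed. Select an output that is within a factor $96\kappa_0$ of more than half of the outputs. It is then within that factor of a successful one, and we return it divided by $192\kappa_0$. □

**5. Application: learning the covariance from a cold start.** We apply Theorem 10 along a path of targets. Each stage consumes independent draws, so we must be able to produce many of them from one.

PROPOSITION 11. *Assume* (M1) *or* (M2). *Suppose we are given a centre, a matrix $P$ satisfying* (1) *with $\kappa\le\ell^C$, and one point whose law $\nu$ satisfies $\chi^2(\nu\|\pi)\le1$. For polynomial $k$, one can produce $k$ points whose joint law is at negligible total variation distance from $\pi^{\otimes k}$, using $kn^2\ell^C$ evaluations.*

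PROOF. Apply Lemma 9 with $\varepsilon=\varepsilon_0/4$, and change variables so that $2\kappa P=I$. Then $\tilde\Gamma\preceq I$ and $W$ is $n\ell^C$-Lipschitz. Let $\mathsf T$ be the proximal sampler for $\tilde\pi$ with step $h=\ell^5$. By Lemma 3, a step costs $n^2\ell^C$ evaluations. We show that $\mathsf T$ mixes quickly from a typical point.

Let $X\sim\tilde\pi$, $Y=X+\sqrt hZ$ and $A(Y)=\operatorname{Cov}(X\mid Y)$. We claim that $A(Y)\preceq2I$ except with probability $Ce^{-c\ell^2}$. Put $S=h(I-\tilde\Gamma)/(1+h)$, and let $X'$ be $X$ plus independent $\mathcal N(0,S)$ noise. Then $Y$ has the law of $X'$ plus Gaussian noise of covariance $\Xi=hI-S=h\operatorname{Cov}X'$. Computing the Hessian of the log-density of $Y$ in two ways gives

$$h^{-1}I-h^{-2}A(Y)=\Xi^{-1}-\Xi^{-1}\operatorname{Cov}(X'\mid Y)\,\Xi^{-1}.$$

By (L5) with $r=\ell^2$, the right-hand side is at least $(1-2/h)\Xi^{-1}\succeq(1-2/h)h^{-1}I$ with the required probability. This proves the claim.

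Write $(X_i,Y_i)$ for the Gibbs chain. We have $\nabla\mathsf T\varphi(x)=h^{-1}\mathbb E_x\operatorname{Cov}(\varphi(X_1),X_1\mid Y_0)$. The conditional laws have Poincaré constant at most $h$, so

$$|\nabla\mathsf T\varphi(x)|^2\le\mathbb E_x\big[h^{-1}\|A(Y_0)\|\,|\nabla\varphi(X_1)|^2\big].$$

If $|\varphi|\le1$, then also $|\nabla\mathsf T\varphi|\le1$. By iteration,

$$|\nabla\mathsf T^{r+1}\varphi(x)|^2\le g(x)^2:=\mathbb E_x\prod_{i<r}h^{-1}\|A(Y_i)\|.$$

Each factor is at most $1$, so $\int g^2d\tilde\pi\le2^{-r}+Cre^{-c\ell^2}$, which is negligible.

The density $p(x,\cdot)$ of $\mathsf T^{r+1}(x,\cdot)$ therefore satisfies $\int|\partial_{x_i}p(x,x')|\,dx'\le g(x)$. Apply the second inequality of (L3) to $p(\cdot,x')$, whose mean is $\tilde\pi(x')$, and integrate over $x'$. This shows that $\int\|\mathsf T^{r+1}(x,\cdot)-\tilde\pi\|_{\mathrm{TV}}\,\tilde\pi(dx)$ is negligible. Since $\int\nu^2/\tilde\pi\le4$, the same holds with $\nu(dx)$ in place of $\tilde\pi(dx)$.

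Independent chains started from the given point thus yield independent draws from $\tilde\pi$, up to a negligible error. Accept each with probability $\exp(W-V+V(z)-2\varepsilon)$. By Lemma 9(ii), this produces draws from $\pi$ with acceptance rate at least $1/2$. □

THEOREM 12. *Assume either* (M1) *with $V(0)\le\inf V+10n$, or* (M2) *with $\pi$ uniform on $K$. Then the conclusion of Theorem 10 can be reached without any draws, using at most $n^{5/2+\delta}(\log M)^C$ evaluations. For $k\le M$, a further $kn^2(\log M)^C$ evaluations produce $k$ points whose joint law is within total variation distance $1/M$ of $\pi^{\otimes k}$.*

PROOF. Let $\varrho(x)=|x|^2/2$ in the first case and $\varrho(x)=\max_i|x_i|$ in the second. Put $V_t=V+t\varrho$, $\mathcal Z(t)=\int e^{-V_t}$ and $\pi_t\propto e^{-V_t}$, for $M^{-5}\le t\le M^{12}$. These targets satisfy (M1) or (M2) with $M^{13}$ in place of $M$, and we use the preceding results with this value. At $t=M^{12}$, $\pi_t$ is within $CM^{-4}$ of the explicit law proportional to $e^{-t\varrho}$. At $t=M^{-5}$, it is within $M^{-4}$ of $\pi$.

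We have $(\log\mathcal Z)''(t)=\operatorname{Var}_{\pi_t}\varrho\le11n/t^2$. In the second case this follows from the bound $\operatorname{Var}_{\pi_t}V_t\le n$ of [11]. In the first, integration by parts and convexity give

$$t\int|x|^2d\pi_t=n-\int\langle x,\nabla V\rangle\,d\pi_t\le11n,$$

and $\pi_t$ has Poincaré constant at most $1/t$. Consequently, for $t'\le t\le(1+c/\sqrt n)t'$,

$$1+\chi^2(\pi_t\|\pi_{t'})=\mathcal Z(t')\mathcal Z(2t-t')/\mathcal Z(t)^2\le e^{11c^2}.$$

For small $c$, (L1) shows that the two covariances are within a factor $2$.

Suppose we hold $\ell^C$ independent draws from $\pi_t$. Set one aside, and use the others in Lemma 8 and Theorem 10 to obtain $z$ and $P$. Since $V_{t'}\le V_t$ and $\inf V_t\le V(0)\le\inf V_{t'}+10n$, the point $z$ is a centre for $\pi_{t'}$. Apply Proposition 11 to $\pi_{t'}$, with $z$, $P/2$ and the remaining draw. This yields as many independent draws from $\pi_{t'}$ as we started with.

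There are at most $C\sqrt n\,\ell$ stages. Each costs $n^{2+\delta}\ell^C$ evaluations and contributes an error of at most $CM^{-13}$. At the last stage we produce the $k$ requested points, together with enough additional draws to apply Theorem 10 to $\pi$. □

**6. A lower bound.** The centred Gaussian targets whose precision $H$ satisfies $\frac12n^{-4}I\preceq H\preceq3I$ obey (M1) with $M=2n^5$.

THEOREM 13. *Let $n$ be large, and consider any algorithm that uses at most $n/50$ draws and $n^2/50$ exact evaluations. For one of these Gaussian targets, its output satisfies* (1) *with $\kappa=n$ with probability less than $1/2$.*

PROOF. Write $x=(x_1,x_2)\in\mathbb R^k\times\mathbb R^{n-k}$ with $k=\lfloor n/2\rfloor$. By a volume argument, the operator norm unit ball of $(n-k)\times k$ matrices contains $n^{k(n-k)}$ matrices at mutual distances at least $1/n$. Choose $\Theta$ uniformly among them, and let $H_\Theta$ be the matrix of the form $|x_2-\Theta x_1|^2$. Put

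$$H=H_\Theta+n^{-4}I+n^{-5}\mathsf G,$$

where $\mathsf G$ is standard Gaussian in the Euclidean space of symmetric matrices. The event $E=\{\|\mathsf G\|\le n/2\}$ has probability tending to $1$, and on $E$ the target is admissible.

On $E$, a correct output determines $\Theta$. Indeed, an output that is correct for both $H$ and $H'$ forces $H\preceq nH'$. If $\Theta\ne\Theta'$, take a unit vector $x_1$ with $|(\Theta-\Theta')x_1|\ge1/n$. Testing at $(x_1,\Theta'x_1)$ gives $n^{-2}\le3n^{-3}$, which is false.

On $E$, the density of a draw is at most $n^{3n}$ times that of $\mathcal N(0,2n^4I)$. At this cost per draw, we replace the draws by vectors independent of $H$, and then drop the restriction to $E$.

Each evaluation is a linear measurement of $H$, and we may assume that successive measurements are orthonormal. Given $\Theta$ and the past, each answer is then Gaussian, with standard deviation $n^{-5}$ and mean at most $3\sqrt n$ in modulus. Its density is at most $n^6$ times that of $\mathcal N(0,n)$. After this second replacement the output is independent of $\Theta$. The probability of success on $E$ is therefore at most

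$$n^{3n^2/50+6n^2/50-k(n-k)},$$

which tends to $0$. □

## APPENDIX A: PROOFS OF LEMMAS 1, 2 AND 3

PROOF OF LEMMA 1. Part (i) follows from Bayes' formula and the law of total variance. Let $w$ be a Brownian motion, and let

$$s_t=(Q_t,b_t)=(Q+t\Delta,\ b+t\Delta X+\Delta^{1/2}w_t),$$

so that $s_1$ has the law of $s'$. The standard equation of stochastic localization ([9]; [3], Section 2) reads

$$dA_t=\sum_iT_i\,d\bar w_i-A_t\Delta A_t\,dt.$$

Here $\bar w$ is a Brownian motion, and the $T_i$ are symmetric matrices of third central moments. They are bounded, by log-concavity and $A_t\preceq Q^{-1}$. Hence

$$\frac d{dt}\mathbb EF_t=\mathbb E\,(I-Q_tA_t)\Delta(I-A_tQ_t)\succeq0, \tag{9}$$

which proves (ii).

Put $U_i=-A_t^{-1}T_iA_t^{-1}$. Itô's formula gives $dG_t=\sum_iU_i\,d\bar w_i+\sum_iU_iA_tU_i\,dt$. The drift of $\Psi_t=(P+G_t)^{-1}$ is therefore

$$\sum_i\Psi_tU_i(\Psi_t-A_t)U_i\Psi_t.$$

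It is positive semidefinite, because $P\preceq Q_t$ implies $\Psi_t\succeq(Q_t+G_t)^{-1}=A_t$. Since $\Psi_t$ is bounded, (iii) follows. □

PROOF OF LEMMA 2. After a linear change of variables, $Q=I$ and $W$ is $\epsilon$-Lipschitz. At a state with precision $tI$, integration by parts gives

$$F=t\operatorname{Cov}(x,\nabla W),\qquad H=F+\operatorname{Cov}(\nabla W).$$

Thus $\|F\|\le\epsilon\sqrt t$, and $F_s\preceq H_s\preceq(\epsilon+\epsilon^2)I$.

Now run the localization with $\Delta=I$, indexed by its precision $t\ge1$. By (9),

$$\frac d{dt}\mathbb EF_t=t^{-2}\mathbb EF_t^2\preceq\epsilon t^{-3/2}\mathbb EF_t,$$

so $\mathbb EF_t\preceq e^{2\epsilon}F_s$. Finally, $H_s=\mathbb EF_t+\mathbb E\operatorname{Cov}_{\mu_{s_t}}(\nabla W)$. The last term tends to $0$ by martingale convergence, since $b_t/t\to X$. □

PROOF OF LEMMA 3. Let $\gamma_s=\mathcal N(y_s,Q^{-1})$, and suppose first that $\lambda\ge\ell^2L^2$. Draw $x,x'$ independently from $\gamma_s$, and accept $x$ with probability $1\wedge e^{W(x')-W(x)-1}$. Without the truncation at $1$, the accepted point would have law $\mu_s$, and the acceptance rate would be at least $1/e$. By Gaussian concentration, the truncation removes a mass of at most $e^{-c\ell^2}$. So $\ell^2$ attempts suffice.

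In general, run the proximal sampler with step $(\ell L)^{-2}$, started from $\gamma_s$. Its conditional laws fall under the first case. The initial relative entropy is at most $L^2/(2\lambda)$, again by Gaussian concentration. By (L6), $\ell^4(1+L^2/\lambda)$ steps suffice. □

## APPENDIX B: PROOF OF PROPOSITION 4

Write $\sigma(S)=S(I+S)^{-1}$. This map is operator concave, and $S-S^2\preceq\sigma(S)\preceq S$ for $S\succeq0$.

LEMMA 14. *Let $\mathsf H\succeq0$ with $\operatorname{tr}\mathsf H\le1/4$. For $0\le j\le j_*$, with probability $2^{-j-1}$, put $k=2^j$ and*

$$Y=\sigma\Big(k\sum_{i\le k}(\mathsf H\xi_i)(\mathsf H\xi_i)^{\mathrm T}\Big).$$

*With the remaining probability put $Y=0$. Then $\mathsf H/32-2^{-j_*}I\preceq\mathbb EY\preceq2\mathsf H$, and the expected number of products with $\mathsf H$ is $(j_*+1)/2$.*

PROOF. We may take $\mathsf H$ diagonal. Then $\mathbb EY$ is diagonal, by sign symmetry. Concavity gives $\mathbb E[Y\mid j]\preceq\sigma(k^2\mathsf H^2)$, and $\sum_j2^{-j-1}\min(1,4^j\lambda^2)\le2\lambda$. This is the upper bound.

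Suppose $\lambda=\mathsf H_{11}\ge2^{-j_*}$, and condition on the value of $j$ for which $1/8<k\lambda\le1/4$. Let $v$ be the first row of $\sqrt k\,\mathsf H(\xi_1,\dots,\xi_k)$, and let $U$ be the matrix of the other rows. A Schur complement gives $Y_{11}=T/(1+T)\ge T-T^2$, where $T=v(I+U^{\mathrm T}U)^{-1}v^{\mathrm T}$. Moreover,

$$\mathbb ET=k\lambda^2\{k-\mathbb E\operatorname{tr}\sigma(UU^{\mathrm T})\}\ge\tfrac78k^2\lambda^2,$$

since $\operatorname{tr}\sigma(k^2\mathsf H^2)\le k\operatorname{tr}\mathsf H/2$. Also $\mathbb ET^2\le\mathbb E|v|^4\le3k^4\lambda^4\le\frac3{16}k^2\lambda^2$. This value of $j$ therefore contributes at least $k\lambda^2/4\ge\lambda/32$ to $\mathbb EY_{11}$. □

PROOF OF PROPOSITION 4. Change variables so that $Q=I$ and $y_s=0$. Then $\mu_s\propto e^{-f}\gamma$, where $f$ is convex and $\ell^{-1}$-Lipschitz, $f(0)=0$ and $\mathcal R=\mathbb Ef(3\xi)$. Let $\Delta f$ be the trace of the measure $D^2f$. Put $\bar H=\int\gamma\,D^2f=\mathbb E\,\xi\nabla f(\xi)^{\mathrm T}$, so that $\|\bar H\|\le1/\ell$. Below, $\eta$ denotes a negligible number.

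*Step 1: comparison with $\bar H$.* Let $u=f-\mathbb Ef(\xi)$. Choose a smooth $\chi\ge0$ which vanishes on $[-\frac12,\frac12]$, is at least $e^{|u|}$ for $|u|\ge1$, and satisfies $\chi+|\chi'|\le Ce^{|u|}$. Then $\frac16-\chi(u)\le\mu_s/\gamma\le3+\chi(u)$. By Gaussian concentration,

$$\int\chi(u)\gamma\,\Delta f=\int\{\chi(u)\langle x,\nabla f\rangle-\chi'(u)|\nabla f|^2\}\,\gamma\,dx\le\eta.$$

So $\frac16\bar H-\eta I\preceq H_s\preceq3\bar H+\eta I$. By Lemma 2, it suffices to estimate $\bar H$ within absolute constant factors and a negligible additive error.

*Step 2: finding a point of curvature.* Draw $\xi_0$ and put $R=\lceil2f(3\xi_0)^++6\rceil$. Then $\mathbb ER\le C(1+\mathcal R)$. Except with negligible probability, $R$ is polynomial and $R\ge2\mathcal R+3$. We condition on such an $R$.

A *trial* draws the ellipse $x_\theta=\xi\cos\theta+\zeta\sin\theta$. For each $\theta$, the vectors $x_\theta$ and $\dot x_\theta$ are independent standard Gaussians. Put $\phi(\theta)=f(x_\theta)$ and $r(\theta)=\langle x_\theta,\nabla f(x_\theta)\rangle$.

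Except with negligible probability, the four values $f(\pm2\xi\pm2\zeta)$ are at most $\mathcal R+1$. Convexity then gives

$$r(\theta)\le f(2x_\theta)-f(x_\theta)\le f(2x_\theta)+f(-x_\theta)\le R-1.$$

The measure $h=\phi''+r$ on the circle is nonnegative. In case (a) of (A2), it has density $\dot x_\theta^{\mathrm T}\nabla^2f(x_\theta)\dot x_\theta$. In case (b), it has an atom of mass $|\langle g,\dot x_\theta\rangle|$ wherever $\nabla f$ jumps by $g$. The measure $p=\phi''+R$ has mass $2\pi R$ and satisfies $p\ge h+1$.

Draw $\theta$ from $p/(2\pi R)$, and accept it with probability $dh/dp$. For bounded $\varphi$,

$$\mathbb E\int\varphi(x_\theta)\,h(d\theta)=2\pi\int\varphi\,\gamma\,\Delta f.$$

This follows from the independence of $x_\theta$ and $\dot x_\theta$, together with Rice's formula in case (b). The mass of $h$ is $\int r\le2\pi(|\xi|+|\zeta|)$, so the exceptional event contributes negligibly. Hence the accepted point has the subprobability law $R^{-1}\gamma\,\Delta f$, up to a negligible error.

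*Step 3: the estimator.* A rejected trial returns $Y=0$. In case (a), an accepted trial applies Lemma 14, with $j_*=C\ell$, to

$$\mathsf H=\nabla^2f(x_\theta)/\{4(\Delta f(x_\theta)+\eta)\}.$$

In case (b), it returns $Y=gg^{\mathrm T}/|g|^2$, which is the density of $D^2f$ with respect to $\Delta f$. In both cases $0\preceq Y\preceq I$ and

$$\bar H/128-\eta I\preceq R\,\mathbb EY\preceq\bar H+\eta I.$$

Make $R$ independent trials, put $S=\frac14\sum_iY_i$, and return $\sigma(S)$. We have $\mathbb ES^2\preceq\frac14\mathbb ES+(\mathbb ES)^2\preceq\frac12\mathbb ES$. Therefore $\frac12\mathbb ES\preceq\mathbb E\sigma(S)\preceq\mathbb ES$, which gives the required bounds. The expected number of accepted trials is at most $\operatorname{tr}\bar H+\eta\le C\,\mathbb E\operatorname{tr}\sigma(S)+\eta$.

*Step 4: implementation.* It remains to carry out a trial, with negligible error, using $C\ell$ evaluations, plus $C\ell n$ in expectation if it is accepted. We may assume that all Gaussian vectors have polynomial norm. The angle $\theta$ is obtained by inverting the function $\phi'(\theta)+R\theta$, whose slope is at least $1$.

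In case (a), finite differences give any directional derivative of order at most two, with negligible error, from $O(1)$ evaluations. Bisection finds $\theta$ in $C\ell$ steps. The trace of the Hessian and each Hessian–vector product cost $O(n)$ evaluations. Since $p\ge1$ and $\Delta f+\eta\ge\eta$, the acceptance probability and $Y$ depend on these quantities with polynomial Lipschitz constants. All errors are therefore negligible.

In case (b), the gradient jumps across polynomially many hyperplanes. Take negligible numbers $\eta_1\gg\eta_2\gg\eta_3\gg\eta_4$, each a large power of the preceding one, and cut the circle into arcs of length $\eta_3$. The following statements hold except with the indicated probabilities:

- At each crossing of a hyperplane, the normal component of $\dot x_\theta$ has modulus at least $\eta_1$ (probability $M^C\eta_1^2$).
- No arc meets two hyperplanes whose angle exceeds $\eta_2$ (probability $M^C\eta_3/\eta_2$).
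- The endpoints of all arcs are at distance at least $\eta_4$ from all the hyperplanes (probability $M^C\eta_4/\eta_3$).

By the third statement, finite differences give $\phi'$ and $\nabla f$ at the endpoints, so bisection finds the arc containing $\theta$. Accept if $\phi'$ increases by more than $\eta_2$ over this arc. Only polynomially many arcs contain an atom, so this decision differs from the exact one with probability at most $M^C\eta_2$. By the first two statements, all jumps in the arc have directions within $C\eta_2$ of each other. On an accepted arc, the increment of $\nabla f$ has norm at least $M^{-C}\eta_2$. It therefore gives $g/|g|$ with negligible error, at a cost of $O(n)$ evaluations. □

## APPENDIX C: PROOFS OF LEMMAS 8 AND 9

PROOF OF LEMMA 8. The upper bound on $\Gamma_\pi$ is immediate, and so is the bound on $|z|$. Under (M1), the Cramér–Rao inequality gives $\Gamma_\pi^{-1}\preceq\int\nabla V\nabla V^{\mathrm T}d\pi\preceq M^CI$. Under (M2), let $\epsilon=1/(nM^2)$, and let $u$ be uniform on $\epsilon M^{-1}\mathsf B$. The map $x\mapsto(1-\epsilon)x+u$ sends $K$ into $K$, changes $V$ by at most $2$, and has Jacobian at least $1/2$. So for $X\sim\pi$ the law of $(1-\epsilon)X+u$ is at most $2e^2\pi$, and $\operatorname{Cov}u\preceq2e^2\Gamma_\pi$.

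Let $\mathsf K=\{V\le\inf V+n\ell^2\}$. Dilation about a minimizer gives $\int e^{(V-\inf V)/2}d\pi\le2^n$, so $\pi(\mathsf K^c)$ is negligible. We may thus replace $\pi$ by its restriction to $\mathsf K$. This law has some mean $m'$ and, by (L1), a covariance $\Gamma'\succeq\Gamma_\pi/2$.

Let $\|\cdot\|$ be the gauge of $\mathsf K-m'$, so that $\|X-m'\|\le1$ for every draw. Let $\bar X$ be the average of $k=\ell^5$ draws. The vector $\sqrt k(\bar X-m')$ is centred and log-concave, with covariance $\Gamma'$. Two applications of (L4) give

$$\mathbb E\|\bar X-m'\|\le C\ell^2/\sqrt k\le1/8.$$

Except with negligible probability, at least half of the $\ell^2$ block averages therefore have gauge at most $1/2$, and then $\|z-m'\|\le3/4$. By (L2), $z+\frac14(\Gamma')^{1/2}\mathsf B\subset\mathsf K$. □

PROOF OF LEMMA 9. Translate so that $z=0$, and put $U=V-V(0)$. Then $U\ge-\varepsilon a$ everywhere, and $U\le\varepsilon a$ on $\frac19\Gamma_\pi^{1/2}\mathsf B$. Define

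$$W(x)=\inf_{\lambda>1}\{\lambda U(x/\lambda)+\psi(\lambda)\},$$

where $\psi(\lambda)=a(\lambda-1)+\varepsilon^2/(a(\lambda-1))$ under (M1), and $\psi(\lambda)=a(\lambda-1)$ under (M2). The expression in braces is jointly convex and bounded below, so $W$ is convex. Since $U(0)=0$, the function $\lambda U(x/\lambda)$ is nonincreasing in $\lambda$.

The choice $\lambda=2+9|\Gamma_\pi^{-1/2}x|$ gives $W(x)\le4a+18a|\Gamma_\pi^{-1/2}x|$. For a convex function, this implies (i).

The choice $\lambda=1+\varepsilon/a$ gives $W\le U+2\varepsilon$. By monotonicity in $\lambda$,

$$e^{-W(x)}\le\int_1^\infty ae^{-a(\lambda-1)}e^{-\lambda U(x/\lambda)}\,d\lambda.$$

Moreover, $\int e^{-\lambda U(x/\lambda)}dx=\lambda^n\int e^{-\lambda U}\le e^{2\varepsilon a(\lambda-1)}\int e^{-U}$. This proves (ii).

Under (M1), the minimizer $\lambda_*$ satisfies $\psi(\lambda_*)-\varepsilon a\lambda_*\le U(x)+1$. So $\lambda_*-1$ and its inverse are at most $M^C(1+|x|)^C$, and the same holds for $1/\psi''(\lambda_*)$. By the implicit function theorem, $\lambda_*$ is a $C^2$ function of $x$ whose derivatives obey bounds of this form. Since $\nabla W(x)=\nabla U(x/\lambda_*)$, case (a) of (A2) follows.

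Under (M2), the epigraph of $W$ is obtained by eliminating $\lambda$ from at most $2M+1$ linear inequalities. This leaves at most $(2M+1)^2$ inequalities, which gives case (b).

Finally, computing $W(x)$ is a one-dimensional convex minimization with polynomial range and slope. Ternary search solves it with $C\ell$ evaluations, preceded under (M2) by a bisection for the least feasible $\lambda$. This proves (iii). □
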